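\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathfrak M}
\newcommand{\Ms}{{\mathfrak M^*}}
\newcommand{\D}{\mathcal D}
\newcommand{\dt}{\Delta t}
\newcommand{\n}{\mathbf n}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title[A short convergence proof for a nonlinear DDFV scheme]{A short convergence proof for a nonlinear free-energy diminishing Discrete Duality Finite Volume scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

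\begin{abstract}
We give a short proof of the convergence theorem of Canc\`es, Chainais-Hillairet and Krell for their nonlinear Discrete Duality Finite Volume scheme for drift diffusion equations. The dissipation of the free energy bounds the total variation of the approximate solutions, and forces the nonlinear numerical flux to be close in $L^1$ to the linear one. Convergence follows without any discrete trace, Sobolev or Aubin--Lions theorem. The proof needs no relation between the time step and the mesh size, and only a bound on the angles of the mesh. Positive discrete solutions are obtained by a single application of Brouwer's theorem.
\end{abstract}

\maketitle

\noindent{\small{\bf Keywords.} Drift diffusion equation, Discrete Duality Finite Volumes, free energy, convergence

\vspace{5pt}
\noindent{\bf AMS subjects classification.} 65M08, 65M12, 35K20}

\section{Introduction}

\subsection{Motivation}

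Solutions of drift diffusion equations stay nonnegative and dissipate a free energy. Linear finite volume schemes generally lose these properties on distorted meshes or for anisotropic diffusion. Canc\`es and Guichard~\cite{CG} recovered them by discretizing the flux in its logarithmic form. Canc\`es, Chainais-Hillairet and Krell~\cite{CCK} brought this idea to the Discrete Duality Finite Volume (DDFV) framework of~\cite{DO,ABH}, and proved that the resulting scheme has positive solutions which converge to a weak solution. The large time behavior of the scheme was then studied in~\cite{CCHK}, and a hybrid counterpart was introduced in~\cite{CHLM}.

The convergence proof of~\cite{CCK} is, to our knowledge, the only one available for this scheme. It is built on a discrete $H^1$ estimate for the square root of the density. It uses a comparison of local diffusion matrices, a discrete trace inequality, discrete Sobolev and Rellich theorems, an estimate of the time derivative in a mesh dependent dual norm, and the nonlinear compactness theorem of~\cite{ACM}. It also requires the time step to be bounded below by a multiple of the mesh size.

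In this paper we work with the density itself, in $L^1$, and none of these ingredients is needed. Two observations make this possible. First, one pointwise inequality controls both the jumps of the density and the mobility, in the same way at the boundary as in the interior (Lemma~\ref{lem:bv}). Second, the equation is linear with respect to the pair formed by the density and the flux. Weak convergence of the fluxes therefore gives weak convergence of the densities at every time, which the bound on the jumps turns into strong convergence (Proposition~\ref{prop:compact}).

Several ideas come from earlier work. The energy estimate, the comparison of the mobility with two-point means and the absorption of a term of the order of the mesh size are in~\cite{CCK}. The use of a penalization to tie the primal and dual unknowns is due to~\cite{ABK}. Discrete gradient bounds are read as $BV$ bounds in~\cite{ABKP,BCF}. For two-point schemes, weak compactness of the fluxes and $BV$ bounds are deduced from the dissipation in works such as~\cite{CGT,HT}. Our passage from weak to strong convergence is an elementary case of the Aubin--Lions argument, see~\cite{Simon,RS}. For existence, we combine the cell to cell propagation of bounds of~\cite{CG,CCK} with Brouwer's theorem in the entropy variable. The latter is applied in~\cite{CHLM} to a regularized scheme; here no regularization is required.

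\subsection{Presentation of the continuous problem}

Let $\Omega\subset\R^2$ be a bounded connected polygonal open set, let $T>0$ and $Q_T=\Omega\times(0,T)$. We consider
\begin{equation}\label{pb}
\partial_tu=\dv\big(\bL(\nabla u+u\nabla V)\big)\ \text{ in }Q_T,\qquad u(\cdot,0)=u_0,
\end{equation}
with zero normal flux on $\partial\Omega$. Set $H(s)=s\log s-s+1\ge0$ for $s\ge0$. The assumptions are those of~\cite{CCK}:
\begin{enumerate}
\item[(A1)] $u_0\ge0$ is measurable, $H(u_0)\in L^1(\Omega)$, and the mass $M=\int_\Omega u_0$ is positive.
\item[(A2)] $V\in C^1(\overline\Omega)$, and $V\ge0$ (which is only a normalization).
\item[(A3)] $\bL\in L^\infty(\Omega)^{2\times2}$ is symmetric, and $\bL\ge\lambda\,\mathrm{Id}$ a.e.\ for some $\lambda>0$.
\end{enumerate}

\begin{Def}\label{def:weak}
A weak solution of~\eqref{pb} is a function $u\ge0$ on $Q_T$ with $H(u)\in L^\infty(0,T;L^1(\Omega))$ and $\sqrt u\in L^2(0,T;H^1(\Omega))$, such that for every $\varphi\in C_c^\infty(\overline\Omega\times[0,T))$,
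\begin{equation}\label{weak}
\iint_{Q_T}u\,\partial_t\varphi+\int_\Omega u_0\,\varphi(\cdot,0)=\iint_{Q_T}\bL(\nabla u+u\nabla V)\cdot\nabla\varphi.
\end{equation}
\end{Def}

\subsection{Outline of the paper}

Section~\ref{sec:scheme} recalls the scheme and states the two theorems. Section~\ref{sec:est} contains the {\em a priori} estimates and the existence proof. Convergence is proved in Section~\ref{sec:conv}.

\section{Presentation of the scheme and main results}\label{sec:scheme}

\subsection{Meshes and notations}

We use the meshes of~\cite[Section 2.1]{CCK}. The primal mesh $\M$ is a partition of $\Omega$ into polygons $K$ with centers $x_K$. Each boundary edge is regarded as an additional primal cell $L$, of zero area, whose center $x_L$ lies on that edge. Each vertex $x_{K^*}$ of $\M$ carries a dual cell $K^*$, obtained by joining the surrounding centers (and $x_{K^*}$ itself if it lies on $\partial\Omega$). The dual cells form a second partition $\Ms$ of $\Omega$. Centers and vertices together are called {\em nodes}, and we write $\T$ for the whole mesh.

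To the primal edge $\sigma=[x_{K^*},x_{L^*}]$ separating $K$ from $L$ corresponds the dual edge $\sigma^*=[x_K,x_L]$ separating $K^*$ from $L^*$. As in~\cite{CCK}, these two segments meet. Their convex hull is the {\em diamond} $\D$, a triangle if $\sigma\subset\partial\Omega$, and $x_K,x_L,x_{K^*},x_{L^*}$ are its four nodes. Up to null sets, the diamonds partition $\Omega$, and $\D$ is contained both in $K\cup L$ and in $K^*\cup L^*$.

Let $\n$ and $\n^*$ be the unit normals to $\sigma$ and $\sigma^*$ pointing out of $K$ and $K^*$. Let $\alpha_\D$ be the angle between $\sigma$ and $\sigma^*$, so that $|\D|=\frac12|\sigma||\sigma^*|\sin\alpha_\D$. We set
\[
h=\max_\D\operatorname{diam}\D,\qquad \theta_\T=\max_\D\frac1{\sin\alpha_\D},
\]
and $\theta$ denotes an upper bound for $\theta_\T$.

\subsection{Discrete unknowns and discrete operators}

A vector $v_\T\in\R^\T$ consists of one real value per node. It defines the function $v_\M$ equal to $v_K$ on each primal cell $K$, the function $v_\Ms$ equal to $v_{K^*}$ on each dual cell $K^*$, and their mean $v_h=\frac12(v_\M+v_\Ms)$. Nonlinear functions act on $\R^\T$ node by node. We put
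\[
\lb v_\T,w_\T\rb=\frac12\int_\Omega\big(v_\M w_\M+v_\Ms w_\Ms\big).
\]
The following functions are constant on each diamond $\D$:
\begin{gather*}
\delta v_\T=\frac{v_L-v_K}{|\sigma^*|},\qquad \delta^*v_\T=\frac{v_{L^*}-v_{K^*}}{|\sigma|},\qquad
\nabla^hv_\T=\frac{\delta v_\T\,\n+\delta^*v_\T\,\n^*}{\sin\alpha_\D},\\
r(v_\T)=\tfrac14(v_K+v_L+v_{K^*}+v_{L^*}),\qquad S(v_\T)=|\delta v_\T|+|\delta^*v_\T|.
\end{gather*}
The DDFV gradient $\nabla^hv_\T$ is the vector whose scalar products with the unit vectors along $\sigma^*$ and $\sigma$ are $\delta v_\T$ and $\delta^*v_\T$. In particular,
\begin{equation}\label{equiv}
S(v_\T)\le2|\nabla^hv_\T|,\qquad |\nabla^hv_\T|\le\theta S(v_\T).
\end{equation}
If $\varphi_\T$ is the vector of nodal values of $\varphi\in C^1(\overline\Omega)$, then $\delta\varphi_\T$ and $\delta^*\varphi_\T$ are directional derivatives of $\varphi$ at points of $\D$. Hence
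\begin{equation}\label{consist}
|\varphi_\M-\varphi|+|\varphi_\Ms-\varphi|\le2h\|\nabla\varphi\|_\infty,\qquad
|\nabla^h\varphi_\T-\nabla\varphi|\le2\theta\max_\D\sup_{x,y\in\D}|\nabla\varphi(x)-\nabla\varphi(y)|.
\end{equation}

The total variation $\TV(w)$ of $w\in L^1(\Omega)$ is the supremum of $\int_\Omega w\dv\Phi$ over all $\Phi\in C^1_c(\Omega)^2$ with $|\Phi|\le1$.

\begin{lem}\label{lem:green}
For all $v_\T\in\R^\T$ and $\Phi\in C^1_c(\Omega)^2$,
\[
\TV(v_h)\le\theta\int_\Omega S(v_\T),\qquad
\Big|\int_\Omega\big(v_h\dv\Phi+\nabla^hv_\T\cdot\Phi\big)\Big|\le\theta h\|\nabla\Phi\|_\infty\int_\Omega S(v_\T).
\]
\end{lem}

\begin{proof}
Let $\Phi_\sigma$ and $\Phi_{\sigma^*}$ be the means of $\Phi$ on $\sigma$ and $\sigma^*$. As $\Phi$ vanishes on $\partial\Omega$, the divergence theorem on each primal and dual cell gives
\[
-\int_\Omega v_h\dv\Phi=\sum_\D\frac{|\D|}{\sin\alpha_\D}\big(\delta v_\T\,\n\cdot\Phi_\sigma+\delta^*v_\T\,\n^*\cdot\Phi_{\sigma^*}\big).
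\]
The first bound follows. If $\Phi_\sigma$ and $\Phi_{\sigma^*}$ are replaced by the mean of $\Phi$ on $\D$, which changes them by at most $h\|\nabla\Phi\|_\infty$, the sum becomes $\int_\Omega\nabla^hv_\T\cdot\Phi$. This is the second bound.
\end{proof}

\subsection{The nonlinear DDFV scheme}

Fix $\kappa>0$ and $\beta\in(0,2)$. Let $\dt=T/N$ with $N$ a positive integer, and $t^n=n\dt$. The vector $V_\T$ collects the nodal values of $V$. The vector $u^0_\T$ collects the means of $u_0$ on the primal and dual cells, with the value $0$ on the boundary edges. For $n\ge1$, the scheme asks for $u^n_\T\in(0,\infty)^\T$ such that
\begin{equation}\label{scheme}
\lb u^n_\T-u^{n-1}_\T,\psi_\T\rb+\dt\;a(u^n_\T;g^n_\T,\psi_\T)=0\quad\forall\psi_\T\in\R^\T,\qquad g^n_\T=\log u^n_\T+V_\T,
\end{equation}
where
\[
a(u_\T;g_\T,\psi_\T)=\int_\Omega r(u_\T)\,\bL\nabla^hg_\T\cdot\nabla^h\psi_\T+\frac{\kappa}{2h^\beta}\int_\Omega(g_\M-g_\Ms)(\psi_\M-\psi_\Ms).
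\]
This is the scheme of~\cite[Section 2.3]{CCK}, with its sums written as integrals. There $\bL$ is averaged on each diamond, which does not change the first integral. The discrete free energy and dissipation are
\[
\mathbb E^n=\lb H(u^n_\T),1\rb+\lb V_\T,u^n_\T\rb,\qquad \mathbb I^n=\int_\Omega r(u^n_\T)\,\bL\nabla^hg^n_\T\cdot\nabla^hg^n_\T.
\]
We set $u_\T(t)=u^n_\T$ and $g_\T(t)=g^n_\T$ for $t\in[t^{n-1},t^n)$. Thus $u_\M$, $u_\Ms$, $u_h$, $\nabla^hg_\T$, and so on, are functions on $Q_T$.

\subsection{Main results}

\begin{thm}[Existence of a discrete solution]\label{thm:exist}
On every mesh and for every $\dt>0$, the system~\eqref{scheme} has a solution $u^n_\T\in(0,\infty)^\T$ at each step $n\ge1$. Every solution satisfies $\mathbb E^n-\mathbb E^{n-1}+\dt\,\mathbb I^n\le0$.
\end{thm}

\begin{thm}[Convergence towards a weak solution]\label{thm:conv}
Consider meshes $\T_m$ and time steps $\dt_m$ with
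\begin{equation}\label{hyp}
h_m\to0,\qquad\dt_m\to0,\qquad\theta:=\sup_m\theta_{\T_m}<\infty,
\end{equation}
and choose any solution of the scheme for each $m$. There is a weak solution $u$ of~\eqref{pb} such that, along a subsequence, $u_\M$, $u_\Ms$ and $u_h$ all converge to $u$ in $L^p(0,T;L^1(\Omega))$ for every $p\in[1,\infty)$.
\end{thm}

\begin{rem}
These statements contain Theorems~2.1 and~2.2 of~\cite{CCK}. Indeed, it is assumed there that $\frac1{2\sin\alpha_\D}\big(\frac{|\sigma|}{|\sigma^*|}+\frac{|\sigma^*|}{|\sigma|}\big)$ stays bounded, and this quantity is at least $1/\sin\alpha_\D$. We use neither the resulting bound on the aspect ratios, nor the bounds on $|\D|/|\D\cap K|$ and $|\D|/|\D\cap K^*|$, nor the condition $\dt_m\ge c\,h_m$, all of which are assumed in~\cite{CCK}.
\end{rem}

Beyond basic integration and Sobolev space theory, the proofs rely on three textbook results.
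\begin{enumerate}
\item[(T1)] {\em Brouwer}~\cite[Section 9.1]{Evans}. A continuous map $\mathcal F:\R^k\to\R^k$ with $\mathcal F(g)\cdot g\ge0$ on some sphere $\{|g|=R\}$ has a zero.
\item[(T2)] {\em Dunford--Pettis}~\cite[Theorem 1.38]{AFP}. A bounded equi-integrable sequence in $L^1(Q_T)$ has a weakly convergent subsequence.
\item[(T3)] {\em Compactness in $BV$}~\cite[Theorem 3.23]{AFP}. A sequence $(w_j)$ for which $\|w_j\|_{L^1(\Omega)}+\TV(w_j)$ is bounded is relatively compact in $L^1(\Omega)$. (The statement for Lipschitz domains suffices, since $\Omega$ can be cut into finitely many triangles.)
\end{enumerate}

\section{Energy estimates and existence of a discrete solution}\label{sec:est}

\subsection{{\em A priori} estimates}

We start from the conservation of mass and the energy inequality. From now on we abbreviate
\[
r=r(u_\T),\qquad S=S(u_\T),\qquad \ell=\nabla^h\log u_\T,
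\]
and $C$ denotes constants depending only on the data of~\eqref{pb}, on $\kappa$ and on $\theta$.

\begin{prop}\label{prop:energy}
Every solution of~\eqref{scheme} satisfies $\int_\Omega u^n_h=M$ and $\mathbb E^n-\mathbb E^{n-1}+\dt\,\mathbb I^n\le0$. Moreover,
\begin{equation}\label{energy}
\sup_{0<t<T}\int_\Omega H(u_h(t))+\iint_{Q_T}r|\nabla^hg_\T|^2+\frac1{h^\beta}\iint_{Q_T}|g_\M-g_\Ms|^2\le C.
\end{equation}
\end{prop}

\begin{proof}
The choice $\psi_\T=1$ gives the conservation of mass. Since $H$ is convex and $H'=\log$, the choice $\psi_\T=g^n_\T$ gives
\[
\mathbb E^n-\mathbb E^{n-1}+\dt\;a(u^n_\T;g^n_\T,g^n_\T)\le0,
\]
and $a(u^n_\T;g^n_\T,g^n_\T)\ge\mathbb I^n$. Jensen's inequality and $V\ge0$ yield $\mathbb E^n\ge\int_\Omega H(u^n_h)\ge0$ and $\mathbb E^0\le\int_\Omega H(u_0)+M\|V\|_\infty$. Summing over $n$ and using (A3), we obtain~\eqref{energy}.
\end{proof}

The mobility $r$ involves the values on the boundary edges, which carry no mass, so that it is not bounded in $L^1$ by the conservation of mass alone. The next lemma bounds it, together with the jumps. By the mean value theorem, on each diamond
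\begin{equation}\label{mvt}
\delta u_\T=\rho\;\delta\log u_\T,\qquad\delta^*u_\T=\rho^*\,\delta^*\log u_\T,
\end{equation}
with $\rho$ between $u_K$ and $u_L$, and $\rho^*$ between $u_{K^*}$ and $u_{L^*}$. In particular $0<\rho,\rho^*\le4r$.

\begin{lem}\label{lem:bv}
There is $h_0>0$, depending on the same quantities as $C$, such that for $h\le h_0$,
\begin{equation}\label{bv}
\iint_{Q_T}r\,(1+|\ell|^2)\le C\qquad\text{and}\qquad\iint_{Q_T}S\le C.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{mvt} and~\eqref{equiv},
\begin{equation}\label{key}
S\le8r|\ell|\le4r\,(1+|\ell|^2),
\end{equation}
so it suffices to bound the finite quantity $Y=\iint_{Q_T}r\,(1+|\ell|^2)$. At almost every point of $\D$, $u_\M$ equals $u_K$ or $u_L$, and $u_\Ms$ equals $u_{K^*}$ or $u_{L^*}$. Therefore
\[
|r-u_h|\le\tfrac14\big(|u_K-u_L|+|u_{K^*}-u_{L^*}|\big)\le\tfrac14hS\le h\,r\,(1+|\ell|^2),
\]
whence $\iint_{Q_T}r\le MT+hY$. Since $\ell=\nabla^hg_\T-\nabla^hV_\T$ and $|\nabla^hV_\T|\le2\theta\|\nabla V\|_\infty$, the estimate~\eqref{energy} gives
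\[
Y\le C\Big(1+\iint_{Q_T}r\Big)\le C(1+MT)+ChY.
\]
The last term is absorbed for $h\le h_0:=1/(2C)$.
\end{proof}

\subsection{Existence of a discrete solution}

We take $g_\T$ as the unknown, so that positivity is automatic.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By induction and Proposition~\ref{prop:energy}, it is enough to solve~\eqref{scheme} when $u^{n-1}_\T\ge0$ has mass $M>0$. Define a continuous map $\mathcal F:\R^\T\to\R^\T$ by
\[
\mathcal F(g_\T)\cdot\psi_\T=\lb u_\T-u^{n-1}_\T,\psi_\T\rb+\dt\;a(u_\T;g_\T,\psi_\T),\qquad u_\T:=e^{g_\T-V_\T}.
\]
Its zeros give solutions of~\eqref{scheme}. By (T1), we only have to show that $Z=\{g_\T:\mathcal F(g_\T)\cdot g_\T\le0\}$ is bounded. In this proof, ``bounded'' means bounded on $Z$, for the given mesh and time step.

Let $\mu_i\ge0$ be half the area of the cell of the node $i$. Then
\[
\mathcal F(g_\T)\cdot g_\T=\sum_i\mu_if_i(g_i)+\dt\;a(u_\T;g_\T,g_\T),\qquad f_i(s)=\big(e^{s-V_i}-u^{n-1}_i\big)s.
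\]
Each $f_i$ is bounded below on $\R$, and $a(u_\T;g_\T,g_\T)\ge0$. Hence every term on the right is bounded. As $M>0$, some node $i$ has $\mu_iu_i^{n-1}>0$. For this node $f_i(s)\to+\infty$ as $|s|\to\infty$, so $g_i$ is bounded.

Suppose that $g_\T$ is bounded at one node of a diamond $\D$. Then $r(u_\T)$ is bounded away from $0$ on $\D$, so the first integral in $a(u_\T;g_\T,g_\T)$ bounds $g_K-g_L$ and $g_{K^*}-g_{L^*}$. The second integral bounds the difference between the values on a primal cell and a dual cell which overlap in $\D$. Thus $g_\T$ is bounded at all four nodes of $\D$. Since $\Omega$ is connected, any two diamonds are joined by a chain of diamonds in which consecutive ones share a node. Hence $g_\T$ is bounded at every node.
\end{proof}

\section{Convergence with respect to the discretization parameters}\label{sec:conv}

We assume~\eqref{hyp} and, discarding finitely many terms, $h_m\le h_0$. Limits are taken as $m\to\infty$, and the index $m$ is usually omitted. Since $H(s)/s\to\infty$ as $s\to\infty$, the estimate~\eqref{energy} shows that $(u_h)$ is equi-integrable:
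\begin{equation}\label{ui}
\varepsilon(R):=\sup_m\iint_{\{u_h>R\}}u_h\longrightarrow0\qquad\text{as }R\to\infty.
\end{equation}

\subsection{An approximate chain rule}

On each diamond, let $\omega$ be the difference between the largest and the smallest of the four nodal values of $u_\T$. Then $\omega\le4r$, and any two of $u_\M$, $u_\Ms$, $u_h$, $r$, $\rho$, $\rho^*$ differ by at most $\omega$.

\begin{lem}\label{lem:chain}
Both $\omega$ and $r\ell-\nabla^hu_\T$ tend to $0$ in $L^1(Q_T)$.
\end{lem}

\begin{proof}
Almost everywhere $\omega\le hS+|u_\M-u_\Ms|$, and $hS\to0$ in $L^1(Q_T)$ by~\eqref{bv}. By~\eqref{energy} and~\eqref{consist} applied to $V$,
\[
\|\log u_\M-\log u_\Ms\|_{L^2(Q_T)}\le C(h^{\beta/2}+h)\longrightarrow0.
\]
As $u_\M$ and $u_\Ms$ lie in $(0,2u_h]$, we have for every $R>0$
\[
|u_\M-u_\Ms|\le2R\,|\log u_\M-\log u_\Ms|+2u_h\mathbf 1_{\{u_h>R\}}.
\]
Thus $\limsup\|\omega\|_{L^1(Q_T)}\le2\varepsilon(R)$, and the first claim follows from~\eqref{ui}. Next, \eqref{mvt} and~\eqref{equiv} give
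\[
|r\ell-\nabla^hu_\T|\le\theta\big(|r-\rho|\,|\delta\log u_\T|+|r-\rho^*|\,|\delta^*\log u_\T|\big)\le2\theta\,\omega|\ell|\le4\theta\sqrt\omega\,\sqrt r\,|\ell|.
\]
The second claim follows from the Cauchy--Schwarz inequality and~\eqref{bv}.
\end{proof}

\subsection{Compactness of the approximate solutions}

Set $F_h=r\nabla^hg_\T$, so that the numerical flux is $-\bL F_h$. By~\eqref{energy}, for every measurable $E\subset Q_T$,
\[
\iint_E|F_h|\le C\Big(\iint_Er\Big)^{1/2}.
\]
The sequence $(r)$ is bounded in $L^1(Q_T)$, and it is equi-integrable by~\eqref{ui} because $r-u_h\to0$ in $L^1(Q_T)$. The same is therefore true of $(F_h)$. By (T2) and~\eqref{bv}, we can pass to a subsequence along which
\begin{equation}\label{extract}
F_h\rightharpoonup F\ \text{ in }L^1(Q_T)^2,\qquad\sqrt r\,\ell\rightharpoonup W\ \text{ in }L^2(Q_T)^2.
\end{equation}

\begin{prop}\label{prop:compact}
For every $t\in(0,T)$ and every $\varphi\in C^\infty(\overline\Omega)$,
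\begin{equation}\label{balance}
\int_\Omega u_h(t)\,\varphi\longrightarrow\int_\Omega u_0\,\varphi-\int_0^t\!\!\int_\Omega\bL F\cdot\nabla\varphi.
\end{equation}
Moreover, $u_h$, $u_\M$, $u_\Ms$ and $r$ converge in $L^1(Q_T)$ to the same function $u\ge0$.
\end{prop}

\begin{proof}
{\em Step 1.} Let $n$ be such that $t\in[t^{n-1},t^n)$. Take $\psi_\T=\varphi_\T$ in~\eqref{scheme} and add the first $n$ steps:
\[
\lb u^n_\T,\varphi_\T\rb=\lb u^0_\T,\varphi_\T\rb-\int_0^{t^n}\!\!\!\int_\Omega\bL F_h\cdot\nabla^h\varphi_\T-\frac{\kappa}{2h^\beta}\int_0^{t^n}\!\!\!\int_\Omega(g_\M-g_\Ms)(\varphi_\M-\varphi_\Ms).
\]
By~\eqref{consist} and the conservation of mass, the two brackets equal $\int_\Omega u_h(t)\varphi+O(h)$ and $\int_\Omega u_0\varphi+O(h)$. The last term is $O(h^{1-\beta/2})$ by~\eqref{energy} and~\eqref{consist}, and $\beta<2$. In the remaining term, $\nabla^h\varphi_\T\to\nabla\varphi$ uniformly, and the contribution of $(t,t^n)$ tends to $0$ because $(F_h)$ is equi-integrable. Hence~\eqref{balance} follows from~\eqref{extract}.

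\smallskip\noindent
{\em Step 2.} We show that $(u_h)$ is a Cauchy sequence in $L^1(Q_T)$. Let $w_j$ be the difference of two of its terms whose indices both tend to infinity with $j$. By the conservation of mass, Lemma~\ref{lem:green} and~\eqref{bv},
\[
\|w_j(t)\|_{L^1(\Omega)}\le2M,\qquad\int_0^T\TV(w_j(t))\,\mathrm dt\le C.
\]
Fix $R>0$ and let $A_j=\{t\in(0,T):\TV(w_j(t))\le R\}$, whose complement in $(0,T)$ has measure at most $C/R$. For each $t$, the sequence $\mathbf 1_{A_j}(t)\,w_j(t)$ is relatively compact in $L^1(\Omega)$ by (T3), and tends to $0$ in the sense of distributions by~\eqref{balance}. It therefore tends to $0$ in $L^1(\Omega)$. Dominated convergence in $t$ now gives
\[
\limsup_{j\to\infty}\|w_j\|_{L^1(Q_T)}\le 2MC/R.
\]
Since $R$ is arbitrary, $u_h$ converges in $L^1(Q_T)$ to some $u\ge0$. So do $u_\M$, $u_\Ms$ and $r$, by Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Identification of the limit}

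\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The functions $u_h$, $u_\M$ and $u_\Ms$ are bounded by $2M$ in $L^\infty(0,T;L^1(\Omega))$. By interpolation, their convergence to $u$ holds in $L^p(0,T;L^1(\Omega))$ for all $p<\infty$. After a further extraction, for almost every $t$ we have $u_h(t)\to u(t)$ in $L^1(\Omega)$ and a.e.\ in $\Omega$. Fatou's lemma and~\eqref{energy} then give $H(u)\in L^\infty(0,T;L^1(\Omega))$.

Since $|\sqrt r-\sqrt u|^2\le|r-u|$, we have $\sqrt r\to\sqrt u$ in $L^2(Q_T)$. With~\eqref{extract}, this gives $r\ell\rightharpoonup\sqrt u\,W$ in $L^1(Q_T)^2$, and $\nabla^hu_\T$ has the same weak limit by Lemma~\ref{lem:chain}. Apply the second inequality of Lemma~\ref{lem:green} at each time to a field $\Phi\in C_c^\infty(Q_T)^2$, integrate in time and use~\eqref{bv}. In the limit we find
\[
\nabla u=\sqrt u\,W\in L^1(Q_T)^2.
\]
The chain rule yields $|\nabla\sqrt{u+\eta}|\le|W|/2$ for all $\eta>0$. Letting $\eta\to0$, we get $\sqrt u\in L^2(0,T;H^1(\Omega))$. Furthermore $F_h=r\ell+r\nabla^hV_\T$, and $\nabla^hV_\T\to\nabla V$ uniformly by~\eqref{consist}. Hence
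\[
F=\nabla u+u\nabla V.
\]

Finally, let $\varphi\in C_c^\infty(\overline\Omega\times[0,T))$. For almost every $t$, the limit~\eqref{balance} with the test function $\partial_t\varphi(\cdot,t)$ reads
\[
\int_\Omega u(t)\,\partial_t\varphi(t)=\int_\Omega u_0\,\partial_t\varphi(t)-\int_0^t\!\!\int_\Omega\bL F(s)\cdot\nabla\partial_t\varphi(t)\,\mathrm dx\,\mathrm ds.
\]
We integrate over $t\in(0,T)$ and use Fubini's theorem with $\int_s^T\partial_t\varphi(t)\,\mathrm dt=-\varphi(s)$. The result is~\eqref{weak}, so $u$ is a weak solution.
\end{proof}

\end{document}
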